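\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\taum}{\tau_{\rm mix}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{The mixing time of collapsed Gibbs sampling for two-topic Latent Dirichlet Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the mixing time of the collapsed Gibbs sampler for Latent Dirichlet Allocation (LDA) with two topics, when both the topics and the topic proportions are unknown. Let the model generate $D$ documents over $V$ words, with $n\geq \mathrm{poly}(DV)$ tokens in total and arbitrary fixed symmetric hyperparameters. With probability arbitrarily close to one, the worst-case mixing time modulo label switching satisfies
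\[ n^2/\mathrm{poly}(DV)\leq \taum\leq \mathrm{poly}(DV)\,n^2 .\]
This proves the $\Theta(n^2)$ behavior predicted by Jonasson, with no assumption on the free-energy landscape, and allows the dimension to grow as a power of $n$. The statement fails for every larger number of topics: the mixing time is then exponential with probability bounded away from zero, even modulo permutations of the labels.

The proof classifies the approximate stationary points of the likelihood, turns the classification into functional inequalities for the sampler, and uses these to bound the time spent at each level of the free energy.
\end{abstract}

\section{Introduction}

Latent Dirichlet Allocation \cite{BNJ} is the standard Bayesian topic model, and the collapsed Gibbs sampler \cite{GS} is the standard way to sample from its posterior. The sampler is a mean-field Markov chain. Jonasson \cite{J26} recently showed that such chains mix in order $n\log n$ steps when the free energy has a single stationary point, which is a nondegenerate minimum, and exponentially slowly when it has two nondegenerate minima. This settles LDA with known topics and hyperparameters proportional to $n$.

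Full LDA, in which the topics must also be inferred, motivated that theory but lies beyond it. The stationary points were left undetermined in \cite{J26}. For the fixed hyperparameters used in practice, the minimizers form a continuum, and there are degenerate saddles on the boundary of the state space. Moreover, the dimension of the chain grows with the number of documents and words. In this paper we deal with all of these difficulties for two topics.

\smallskip
{\bf The model.} There are $K$ topics, a vocabulary of $V\geq2$ words, and $D\geq 2$ documents of length $L$, so that the corpus has $n=DL$ tokens. Fix $\alpha,\beta>0$. Independently, each document $d$ receives topic proportions $\theta^*_d\sim \mathrm{Dir}(\alpha,\ldots,\alpha)$ and each topic $k$ a word distribution $\phi^*_k\sim\mathrm{Dir}(\beta,\ldots,\beta)$. Token $i$, which belongs to document $d(i)$, is given a label $z_i\sim\theta^*_{d(i)}$ and then a word $w(i)\sim\phi^*_{z_i}$. Let $\nu$ be the posterior law of $z\in[K]^n$ given the words.

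\smallskip
{\bf The sampler.} In each step, the chain $\cZ$ picks a uniform token $i$ and resamples $z_i$ from $\nu(\cdot\mid z_{-i})$. Since the names of the topics carry no information, we study the quotient chain $\bar\cZ$, in which configurations that differ by a permutation of $[K]$ are identified. Applying a uniform permutation to a sample from the quotient gives a sample from $\nu$.

\begin{theorem}\label{thm:main}
Let $K=2$ and fix $\alpha,\beta>0$, $\delta\in(0,1)$ and $\ep\in(0,1/2)$. There is a constant $Q$ such that the following holds for all $D,V\geq2$ and $L\geq (DV)^Q$. With probability at least $1-\delta$ over the corpus,
\[ (DV)^{-Q}\,n^2\leq\taum(\bar\cZ;\ep)\leq (DV)^{Q}\,n^2 ,\]
and the relaxation time of $\bar \cZ$ satisfies the same bounds.
\end{theorem}

Thus, for fixed $D$ and $V$, the mixing time is $\Theta(n^2)$ in probability. It is of the same order as the relaxation time, which rules out cutoff. Our second result shows that the restriction to two topics is necessary.

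\begin{theorem}\label{thm:slow}
Let $K\geq3$ and fix $D,V\geq K$ and $\alpha,\beta>0$. There is a $q>0$ such that for all sufficiently large $L$, with probability at least $q$ over the corpus,
\[\taum(\bar\cZ;1/4)\geq e^{qn}.\]
\end{theorem}

\begin{remark}
The closest earlier result is that of Jonasson \cite{Jfast}. It gives the upper bound $O(n^2\log n)$ for one particular table of word frequencies with $D=V=K=2$ and $\alpha=\beta=1$, when the chain starts in a set of high stationary probability. That paper suggests that the mixing time should not be much worse for large $D$ and $V$ if the documents are long. The order $n^2$ for well-specified two-topic corpora is predicted in \cite[Section 4.2.2]{J26}. Some assumption on the corpus is needed, as the slowly mixing example in \cite{Jslow} shows. The time scale $n^2$ also appears in the Wright--Fisher limit that Ascolani, Manildo and Zanella \cite{AMZ} obtain for the collapsed sampler of a finite mixture run under the prior. Polynomial-time algorithms for \emph{estimating} topics are known under various conditions \cite{AFHKL,AGM}, but they do not concern the Gibbs sampler.
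\end{remark}

The proof of Theorem \ref{thm:main} reintroduces the parameters that were integrated out, as auxiliary variables. We show that an approximate stationary point of the likelihood either fits the data or describes all documents by a single word distribution. Here we count sign changes, a classical device \cite{Karlin} that was recently applied to univariate Gaussian mixtures by Balanov and Bendory \cite{BB}. Points of the second kind include degenerate saddles, so we do not use the Hessian to escape from them. Instead, through each such point we find a curve that leaves the set before the likelihood has decreased appreciably. Points of the first kind lie near a rectangle of exact factorizations, on which the chain diffuses on the time scale $n^2$. The posterior density may vary exponentially in $D+V$ on this rectangle, and we use the fact that the true parameters come from the prior to exclude deep wells. Finally, an occupation-time bound controls the descent from an arbitrary starting point.

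Section \ref{sec:prel} collects the tools. Theorem \ref{thm:main} is proved in Section \ref{sec:two} and Theorem \ref{thm:slow} in Section \ref{sec:three}, and Section \ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prel}

In Sections \ref{sec:prel} and \ref{sec:two} we take $K=2$, write $N=DV$, and adopt these conventions.
\begin{itemize}
\item $Q$ and $q$ are positive constants that depend only on $\alpha,\beta,\delta,\ep$ and may change from line to line.
\item $a\lesssim b$ means $a\leq N^Qb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Likewise, $O(b)$ denotes a quantity whose absolute value is $\lesssim b$. Since $N\geq4$, constant factors are absorbed.
\item We assume $L\geq N^{Q_0}$, where $Q_0$ is chosen last. Each factor $N^Q$ or $\log n$ that occurs is therefore smaller than any prescribed positive power of $n$.
\end{itemize}

\subsection{Mixing times and Dirichlet forms}

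The mixing time $\taum(\cdot\,;\ep)$ is the first time at which the total variation distance to stationarity is at most $\ep$ from every starting point. Write $\|f\|$ and $\|f\|_1$ for the norms in $L^2(\nu)$ and $L^1(\nu)$, and put
\[\cE(f)=\sum_{i=1}^n\E_\nu\Var(f\mid z_{-i}).\]
The transition operator $\T$ of $\cZ$ is an average of orthogonal projections. Hence
\begin{equation}\label{eq:decay}
\|\T f\|^2\leq\nu(f\,\T f)=\|f\|^2-\cE(f)/n .
\end{equation}
Let $\kappa=\kappa(z)$ be the table whose entry $\kappa_{dwk}$ counts the tokens with document $d$, word $w$ and label $k$. There are at most $n^N$ tables, and they evolve as a Markov chain $\cY$. We call $f$ \emph{symmetric} if it is invariant under exchanging the two topics.

\subsection{Typical corpora}

For parameters $\omega=(\theta,\phi)$, with coordinates $\theta_{dk}$ and $\phi_{kw}$, define
\[P_{dw}=\sum_k\theta_{dk}\phi_{kw},\quad t_d=\theta_{d1},\quad m=\frac1D\sum_dt_d,\quad \Delta=\phi_1-\phi_2,\quad \bar P=m\phi_1+(1-m)\phi_2 .\]
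A star indicates the value at the true parameters. Put
\[c=\bar P^*,\qquad x_d=t_d-m,\qquad y_w=\Delta_w/c_w,\qquad u=x^*,\qquad v=y^*.\]
Then
\begin{equation}\label{eq:P}
P_{dw}=\bar P_w+c_wx_dy_w,\qquad P^*_{dw}=c_w(1+u_dv_w).
\end{equation}
Inner products $\langle\cdot,\cdot\rangle$ are taken with weights $1/D$ on documents and $c_w$ on words. All of $x,u,y,v$ have mean zero for these weights. Let $r_{dw}$ be the observed relative frequency of word $w$ in document $d$.

\begin{lemma}\label{lem:typical}
With probability at least $1-\delta/2$, we have $r=P^*+O(n^{-1/2})$, and all the numbers
\[\theta^*_{dk},\quad\phi^*_{kw},\quad|u_d|,\quad|v_w|,\quad|u_d-u_{d'}|,\quad|v_w-v_{w'}|\qquad(d\neq d',\ w\neq w')\]
are $\asymp1$.
\end{lemma}

\begin{proof}
The first claim follows from Chebyshev's inequality. Each $\theta^*_{dk}$ and $\phi^*_{kw}$ has a beta law, which gives mass at most $N^Qs^q$ to any interval of length $s$. Conditioning on the other documents, or on the other topic, and taking a union bound gives the lower bounds for the first five types of numbers. For the last type, write $v_w=(e^{\Gamma_w}-1)/(m^*e^{\Gamma_w}+1-m^*)$ with $\Gamma_w=\log(\phi^*_{1w}/\phi^*_{2w})$. This function of $\Gamma_w$ has derivative $\gtrsim1$ on the relevant range. The difference $\Gamma_w-\Gamma_{w'}$ is a signed sum of four independent log-gamma variables, so it has a bounded density. The upper bounds follow from $c_w\gtrsim1$.
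\end{proof}

From now on we work on this event, and number the documents so that $t_1^*<\cdots<t_D^*$.

\subsection{Restoring the parameters}

Let $\pi_0$ be the prior of $\omega$ and $\ell=L\sum_{d,w}r_{dw}\log P_{dw}$ the log-likelihood. The joint posterior is
\[\mu(z,d\omega)=Z^{-1}\prod_i\theta_{d(i)z_i}\phi_{z_iw(i)}\;\pi_0(d\omega),\]
with marginals $\nu$ and $\pi=Z^{-1}e^{\ell}\pi_0$. Given $\omega$, the labels are independent. Given $z$, the vectors $\theta_d$ and $\phi_k$ are independent and Dirichlet distributed, with the relevant counts added to the hyperparameters. In particular, $z$ and $\omega$ are conditionally independent given $\kappa$. Comparing a collapsed sampler with such an augmented model is a familiar idea; see \cite{LWK,AMZ}.

With a function $f(z)$ we always associate
\[g(\omega)=\E_\mu[f\mid\omega],\qquad\sigma^2(\omega)=\Var_\mu(f\mid\omega).\]
We write $\omega_j$ for a generic coordinate $\theta_{dk}$ or $\phi_{kw}$.

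\begin{lemma}\label{lem:transfer}
There is a $\rho\gtrsim1$ such that for every $f$:
\begin{itemize}
\item[(a)] $\|f\|^2=\int(g^2+\sigma^2)\,d\pi$ and $\int\sigma^2d\pi\leq\cE(f)$;
\item[(b)] $\int_{\{\min P<\rho\}}g^2d\pi\leq n^{-10}\|f\|^2$;
\item[(c)] along any smooth curve in $\{\min P\geq\rho/2\}$, we have $(g')^2\lesssim n\sigma^2\sum_j(\omega_j')^2/\omega_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The identity is the variance decomposition. By the Efron--Stein inequality, $\int\sigma^2d\pi\leq\sum_i\E\Var(f\mid z_{-i},\omega)\leq\cE(f)$.

(b) Fix $z$ and a pair $(d,w)$. Some $k$ has $\kappa_{dwk}\geq Lr_{dw}/2\gtrsim n$. Given $z$, both $\theta_{dk}$ and $\phi_{kw}$ are then beta variables with first parameter $\gtrsim n$ and mean $\gtrsim1$. By the Chernoff bound for gamma variables, each exceeds half its mean except with probability $e^{-n/N^Q}$. So $\mu(\min P<\rho\mid z)\leq n^{-10}$ for a suitable $\rho$ and all $z$. Now use $g^2\leq\E[f^2\mid\omega]$.

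(c) The derivative $g'$ is the covariance, given $\omega$, of $f$ and $\sum_i(\log\theta_{d(i)z_i}\phi_{z_iw(i)})'$. The summands are independent, and one with document $d$ and word $w$ has second moment
\[\sum_k\frac{\theta_{dk}\phi_{kw}}{P_{dw}}\Big(\frac{\theta_{dk}'}{\theta_{dk}}+\frac{\phi_{kw}'}{\phi_{kw}}\Big)^2\leq\frac4\rho\sum_j\frac{(\omega_j')^2}{\omega_j}.\qedhere\]
\end{proof}

\subsection{Occupation times and short intervals}

The first of the next two lemmas is an instance of Stampacchia's truncation argument \cite{Stamp}.

\begin{lemma}\label{lem:occupation}
Let $\T$ be a Markov kernel on a finite set, reversible with respect to a positive probability measure $\nu$. Let $0<\lambda<1$ and $\mathcal B(f,\tilde f)=\nu\big(f\,(I-(1-\lambda)\T)\tilde f\big)$. If $U$ is a nonempty set with $\nu(f^2\one_U)\leq C\mathcal B(f,f)$ for all $f$, then
\[\max\sum_{t\geq0}(1-\lambda)^t\,\T^t\one_U\leq C\Big(1+\log\frac{\nu(U)}{\min_U\nu}\Big).\]
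\end{lemma}

\begin{proof}
Call the sum $G$. For $a\geq0$ put $f=(G-a)_+$ and $M(a)=\nu(f\one_U)$. The form $\mathcal B$ is a positive combination of a Dirichlet form and the inner product, so $\mathcal B(f,f)\leq\mathcal B(f,G)=M(a)$. By Cauchy--Schwarz, $M(a)^2\leq\nu(U\cap\{G>a\})\,CM(a)$. That is, $M\leq-CM'$, and hence $M(a)\leq C\nu(U)e^{-a/C}$. By the strong Markov property $G$ attains its maximum in $U$, so $M(a)\geq(\max G-a)\min_U\nu$. Take $a=C\log(\nu(U)/\min_U\nu)$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $a\in\{\alpha,\beta\}$, $p(\tau)=(\tau(1-\tau))^{a-1}$ and $d\varpi=p\,e^{\psi}d\tau$ on a subinterval of $(0,1)$. Let $J\subseteq(0,1-2\eta]$ have diameter at most $\eta'\leq\eta/2$. Suppose that for each $\tau\in J$, on the interval $[\tau,\tau+\eta]$, the function $\psi$ is defined, $\psi'\geq-Q/\eta$, and $t(1-t)g'(t)^2\leq\Gamma(t)$, where $\Gamma\ge0$. Then
\[\int_Jg^2d\varpi\leq Q(\eta'/\eta)^{a\wedge1}\int g^2d\varpi+Q\eta\int\Gamma\,d\varpi .\]
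\end{lemma}

\begin{proof}
Let $\tau_0=\inf J$ and $I=[\tau_0+\eta/2,\tau_0+\eta]$. For $\tau\in J$ and $\tilde\tau\in I$, write $g(\tau)=g(\tilde\tau)-\int_\tau^{\tilde\tau}g'$. Cauchy--Schwarz and the bound on $\psi'$ give
\[e^{\psi(\tau)}g(\tau)^2\leq Qe^{\psi(\tilde\tau)}g(\tilde\tau)^2+Q\int\Gamma\,d\varpi\cdot\int_\tau^{\tau_0+\eta}(t(1-t))^{-a}dt .\]
Average over $\tilde\tau\in I$ and integrate over $\tau\in J$, both with weight $p$. On $[\tau_0,\tau_0+\eta]$ the factor $1-t$ varies by at most a factor $2$. Hence $\int_Jp\leq Q(\eta'/\eta)^{a\wedge1}\int_Ip$, which handles the first term. Also $\int_{\tau_0}^tp\leq Q\,p(t)(t-\tau_0)\leq Q(t(1-t))^a$, because $t-\tau_0\leq\min(t,1-t)$. By Fubini's theorem this handles the second term.
\end{proof}

\section{The mixing time for two topics}\label{sec:two}

\subsection{Approximate stationary points}

Put $E_{dw}=r_{dw}/P_{dw}-1$ and
\[\gamma_{dk}=\sum_wE_{dw}\phi_{kw},\qquad\tilde\gamma_{kw}=\sum_d\theta_{dk}(E_{dw}-\gamma_{dk}).\]
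These are the derivatives of $\ell/L$ when $\theta_d$ moves toward the $k$th vertex of its simplex, and when $\phi_k$ moves toward the $w$th vertex. Let $S(\omega)$ be the largest of all these numbers. The first-order condition for a local maximum, including on the boundary, is $S\leq0$. Write
\[X=\max_d|x_d|,\qquad Y=\max_w|y_w|,\qquad A=\langle u,x\rangle,\qquad B=\langle v,y\rangle,\]
and note that $X,Y\lesssim1$.

\begin{proposition}\label{prop:landscape}
There is an $s_0\gtrsim1$ with the following property. If $n^{-0.49}\leq s\leq s_0$, $\min P\geq\rho$ and $S(\omega)\leq s$, then either
\begin{itemize}
\item[(i)] $P=P^*+O(s)$, or
\item[(ii)] $\bar P-c$, $X^2Y$, $XY^2$, $A$ and $B$ are all $O(s)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf The boundary constraints are inactive.} We have $\sum_k\theta_{dk}\gamma_{dk}=0$ and $\sum_w\phi_{kw}\tilde\gamma_{kw}=0$. Since $S\leq s$, it follows that $|\theta_{dk}\gamma_{dk}|\leq s$ and $|\phi_{kw}\tilde\gamma_{kw}|\leq s$. In particular, $\sum_d\theta_{dk}E_{dw}=\tilde\gamma_{kw}+O(s)$. Let $\{j,k\}=\{1,2\}$. Evaluating $\sum_{d,w}\theta_{dk}E_{dw}\phi_{jw}$ in two ways now gives
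\begin{equation}\label{eq:cross}
\sum_d\gamma_{dj}=\sum_w(\phi_{1w}+\phi_{2w})\tilde\gamma_{kw}+O(s).
\end{equation}
Since $\theta_{dj}+\phi_{kw}\geq P_{dw}\geq\rho$, either $\theta_{dj}\geq\rho/2$ for all $d$ or $\phi_{kw}\geq\rho/2$ for all $w$. So one of the two sums in \eqref{eq:cross} is $O(s)$, and hence both are. Every term is at most $2s$, so every term is $O(s)$. As $\phi_{1w}+\phi_{2w}\geq\rho$, all $\gamma_{dk}$ and $\tilde\gamma_{kw}$ are $O(s)$. Taking linear combinations,
\begin{equation}\label{eq:orth}
\sum_dE_{dw},\qquad\sum_dx_dE_{dw},\qquad\sum_wE_{dw}\Delta_w,\qquad\sum_dP_{dw}E_{dw}\qquad\text{are all }O(s).
\end{equation}
The last of these gives $\bar P=c+O(s)$. By \eqref{eq:P}, $1+x_dy_w\asymp1$ if $s_0$ is small enough, and $E=e+O(s)$, where
\[e_{dw}=\frac{u_dv_w-x_dy_w}{1+x_dy_w}.\]
The numerator has mean zero along every row and column. Together with \eqref{eq:orth}, this gives
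\begin{equation}\label{eq:orth2}
\langle e_{d\cdot},y\rangle,\quad\langle e_{d\cdot},1\rangle,\quad\langle e_{\cdot w},x\rangle,\quad\langle e_{\cdot w},1\rangle\ =\ O(s).
\end{equation}
From here on, documents and words play symmetric roles. Since $e_{dw}=u_dv_w+O(XY)$ and $|u_d|,|v_w|\gtrsim1$, we get from \eqref{eq:orth2} that
\begin{equation}\label{eq:AB}
|A|\lesssim s+X^2Y,\qquad|B|\lesssim s+XY^2 .
\end{equation}
Hence (ii) holds unless one of $X^2Y$ and $XY^2$ exceeds $N^{Q_1}s$, where we may choose $Q_1$ as large as we like. By symmetry, assume $XY^2\geq N^{Q_1}s$.

\smallskip
{\bf Monotonicity.} Subtract the first relation of \eqref{eq:orth2} for two documents $d\neq d'$. This gives
\begin{equation}\label{eq:slope}
(x_d-x_{d'})J_{dd'}=(u_d-u_{d'})I_{d'}+O(s),
\end{equation}
where
\[I_{d'}=\sum_w\frac{c_wv_wy_w}{1+x_{d'}y_w},\qquad J_{dd'}=\sum_w\frac{c_wy_w^2(1+u_dv_w)}{(1+x_dy_w)(1+x_{d'}y_w)}\asymp Y^2 .\]
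As $x$ has mean zero, for each $d'$ there is a $d$ with $|x_d-x_{d'}|\geq X/2$. So $|I_{d'}|\gtrsim XY^2$ when $Q_1$ is large. Since $|u_d-u_{d'}|\gtrsim1$, the error in \eqref{eq:slope} is then at most half the main term for every pair. The slope $(x_d-x_{d'})/(u_d-u_{d'})$ therefore has absolute value $\gtrsim X$ and the sign of $I_{d'}$. It is symmetric in $d$ and $d'$, so all slopes have the same sign.

It follows that $|A|\gtrsim X$. Since $s\lesssim N^{-Q_1}X$, the first inequality in \eqref{eq:AB} forces $XY\gtrsim1$, and so $X,Y\gtrsim1$. If $s_0$ is small enough, then also $X^2Y\geq N^{Q_1}s$, and the same argument applies to words. Thus $x$ is strictly monotone in $u$, $y$ is strictly monotone in $v$, and the gaps between their values are $\gtrsim1$. Replacing $(x,y)$ by $(-x,-y)$ if necessary, assume that $x$ is increasing.

\smallskip
{\bf A row or column with one sign change.} Order documents by $u$ and words by $v$. We claim that some row or column of the matrix $(u_dv_w-x_dy_w)$ changes sign at most once, zeros being ignored.

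If $y$ is decreasing, the last row is increasing, since $u_D,x_D>0$. So let $y$ be increasing. If $u_dx_d\leq0$ for some $d$, then row $d$ is monotone. If $v_wy_w\leq0$ for some $w$, then column $w$ is monotone. Otherwise all the ratios $u_d/x_d$ and $y_w/v_w$ are positive, and
\[u_dv_w-x_dy_w=x_dv_w\Big(\frac{u_d}{x_d}-\frac{y_w}{v_w}\Big).\]
Take the largest of these $D+V$ ratios. In the corresponding row or column the bracket has one sign, while $x_dv_w$ changes sign once. This proves the claim.

\smallskip
{\bf Conclusion.} By symmetry, suppose that row $d$ changes sign at most once. There is then a number $y_0$ with $|y_w-y_0|\asymp1$ for all $w$, such that $e_{dw}(y_w-y_0)$ has one sign. By \eqref{eq:orth2}, $\langle e_{d\cdot},y-y_0\rangle=O(s)$, so $e_{dw}=O(s)$ for all $w$. Thus $v=ay+O(s)$ with $a=x_d/u_d$. For any document $d'$ we get
\[e_{d'w}=\frac{(au_{d'}-x_{d'})y_w}{1+x_{d'}y_w}+O(s).\]
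Now $\langle e_{d'\cdot},y\rangle=O(s)$ and $Y\gtrsim1$ give $au_{d'}-x_{d'}=O(s)$. Hence $e=O(s)$, which implies (i).
\end{proof}

Let $\ell_0$ and $\ell_1$ be the values of $\ell$ at $P=P^*$ and at the rank-one matrix $P_{dw}=c_w$. By Pinsker's inequality and Lemma \ref{lem:typical}, $\ell_0-\ell_1\gtrsim n$.

\begin{corollary}\label{cor:levels}
Under the assumptions of Proposition \ref{prop:landscape}, $\min(|\ell-\ell_0|,|\ell-\ell_1|)\lesssim ns^{4/3}$.
\end{corollary}

\begin{proof}
Let $P^\circ$ be one of the two matrices. Taylor's formula at $P$ gives
\[\ell(P)-\ell(P^\circ)=L\sum_{d,w}E_{dw}(P_{dw}-P^\circ_{dw})+O\big(n\max|P-P^\circ|^2\big).\]
In case (i) we have $E=O(s)$, so this is $O(ns^2)$. In case (ii), by \eqref{eq:P} and \eqref{eq:orth}, it is $n\,O(s\min(X,Y)+s^2+X^2Y^2)$. Here $\min(X,Y)\lesssim s^{1/3}$ and $XY\lesssim s^{2/3}$.
\end{proof}

\subsection{Escape from nonstationary points}

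\begin{lemma}\label{lem:hardy}
For $n^{-0.49}\leq s\leq1$ and every $f$,
\[\int_{\{\min P<\rho\}\cup\{S>s\}}g^2d\pi\lesssim s^{-1}\cE(f)+n^{-4}\|f\|^2 .\]
\end{lemma}

\begin{proof}
Fix a coordinate $\omega_j$, and let $\gamma$ be the corresponding $\gamma_{dk}$ or $\tilde\gamma_{kw}$. Let $\partial$ denote differentiation along the flow that multiplies $\omega_j$ by $e^t$ and renormalizes its probability vector. This flow is a translation in log-ratio coordinates, in which $\pi$ has density proportional to $e^F$, with
\[F=\ell+\alpha\sum\log\theta_{dk}+\beta\sum\log\phi_{kw}.\]
Direct differentiation gives
\[\partial F\geq\alpha\wedge\beta+\omega_j(L\gamma-2\alpha-V\beta).\]
On $\{\min P\geq\rho/2\}$ we also have $|\partial F|\lesssim n$ and $|\partial\gamma|\lesssim\omega_j$, and Lemma \ref{lem:transfer}(c) gives $(\partial g)^2\lesssim n\omega_j\sigma^2$.

Let $\chi_0$ be the function of $\min P$ that is $0$ below $\rho/2$, is $1$ above $\rho$, and is linear in between. Put $\chi_1=\min(1,\gamma_+/s)^{1000}$ and $\chi=\chi_0\chi_1$. Integration by parts gives
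\[\int\big(\chi g^2\,\partial F+g^2\chi_0\,\partial\chi_1+2\chi g\,\partial g\big)d\pi=-\int g^2\chi_1\,\partial\chi_0\,d\pi .\]
The right-hand side is $O(n^{-10}\|f\|^2)$ by Lemma \ref{lem:transfer}(b). On $\{\gamma<n^{-0.495}\}$ we have $\chi_1\leq n^{-5}$ and $\chi_0|\partial\chi_1|\lesssim n^{-4}$, so this set contributes $O(n^{-4}\|f\|^2)$ to the left-hand side. On the complement, $L\gamma^2\gtrsim n^{0.01}$, and therefore, where $\chi_0>0$,
\[\partial F\geq\alpha\wedge\beta+\tfrac12L\omega_j\gamma,\qquad|\partial\chi_1|\leq\tfrac14L\omega_j\gamma\chi_1,\qquad2|g\,\partial g|\leq\tfrac14L\omega_j\gamma g^2+N^Q\sigma^2/\gamma .\]
So the integrand on the left is at least $(\alpha\wedge\beta)\chi g^2-N^Q\sigma^2\chi/\gamma$ there. Finally $\chi/\gamma\leq1/s$. Sum over $j$ and use Lemma \ref{lem:transfer}(a) and (b).
\end{proof}

\subsection{Escape from the rank-one states}

In this subsection $s=n^{-0.49}$ and $\eta=n^{-0.47}$. Let $U$ be the set of $\omega$ with $\min P\geq\rho$ that satisfy alternative (ii) of Proposition \ref{prop:landscape}.

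\begin{lemma}\label{lem:saddle}
For every $f$, we have $\int_Ug^2d\pi\lesssim n^{-q}\|f\|^2+n^{0.61}\cE(f)$.
\end{lemma}

\begin{proof}
On $U$ we have $E_{dw}=u_dv_w+O(XY+s)$. Also $\sum_wv_w\bar P_w=O(s)$ and $\sum_wv_w\Delta_w=B=O(s)$, so that
\begin{equation}\label{eq:vphi}
\sum_wv_w\phi_{kw}=O(s),\qquad k=1,2 .
\end{equation}
We use $\lesssim1$ foliations of the parameter space by curves with a parameter $\tau\in(0,1)$. Primes denote derivatives in $\tau$. Say that a point can \emph{move up} along its curve if $\tau\leq1-2\eta$ and $\ell'\geq-1/\eta$, and can \emph{move down} if $\tau\geq2\eta$ and $\ell'\leq1/\eta$. If it can do neither, call it \emph{pinned}. At a pinned point, $\tau$ is within $2\eta$ of $0$ or $1$, $|\ell'|>1/\eta$, and $\ell'$ has the sign of $\tau-1/2$.

We show that every point of $U$ lies on a curve on which it is not pinned, and which has the following properties.
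\begin{itemize}
\item[(1)] The part of the curve inside $U$ has diameter $O(s)$ in $\tau$.
\item[(2)] The conditional density of $\pi$ on the curve is proportional to $(\tau(1-\tau))^{a-1}e^{\ell+\psi_0}$, with $a\in\{\alpha,\beta\}$.
\item[(3)] Within parameter distance $\eta$ of the point,
\[\min P\geq\rho/2,\qquad|\psi_0'|\leq1/\eta,\qquad|\ell''|\leq\eta^{-2}=n^{0.94},\qquad\tau(1-\tau)\sum_j(\omega_j')^2/\omega_j\lesssim n^{0.08}.\]
\end{itemize}
This suffices. Indeed, split $U$ according to the foliation and the direction of motion. On each curve apply Lemma \ref{lem:short} or its reflection, with $\eta'=O(s)$ and, by Lemma \ref{lem:transfer}(c), with $\Gamma=N^Qn^{1.08}\sigma^2$. Integrating over the curves and summing over the pieces gives the lemma.

\smallskip
{\bf Case 1: one topic is nearly empty.} Suppose $\min(m,1-m)\leq n^{-0.04}$, say $m\leq n^{-0.04}$. By \eqref{eq:vphi} and $|v_w|\asymp1$, there are words with $v_w>0>v_{\tilde w}$ and $\phi_{1w},\phi_{1\tilde w}\gtrsim1$. Vary $\tau=\phi_{1w}/(\phi_{1w}+\phi_{1\tilde w})$, keeping the denominator and all other coordinates fixed. The point is not pinned, as $\tau,1-\tau\gtrsim1$. The function $B$ is affine in $\tau$ with slope $\gtrsim1$, which gives (1). Property (2) holds with $a=\beta$ and $\psi_0=0$. Finally, $P$ is affine in $\tau$ with slope $O(m)$, so $|\ell''|\lesssim nm^2\leq n^{0.92}$, and (3) follows.

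\smallskip
{\bf Case 2: the topics are nearly equal.} Suppose $\min(m,1-m)>n^{-0.04}$ and $Y\leq X$, so that $Y\lesssim s^{1/3}$. For a document $d$, vary $\tau=t_d$ alone. Then $A$ is affine in $\tau$ with slope $u_d/D$, which gives (1). Property (2) holds with $a=\alpha$ and $\psi_0=0$, and (3) follows from $|\ell''|\lesssim nY^2$.

Suppose that the point is pinned for every $d$. By the assumption on $m$, some $t_d$ is near $0$ and some is near $1$. Hence $X\geq1/3$ and $Y\lesssim s$, so that
\[\ell'=L\sum_wE_{dw}\Delta_w=Lu_dB+O(ns^2).\]
The error term is smaller than $1/\eta$, so $u_dB$ has the sign of $t_d-1/2$ for every $d$. Then $|A|=|\langle u,t-1/2\rangle|\gtrsim1$, contradicting (ii).

\smallskip
{\bf Case 3: the topic proportions are nearly equal.} Suppose $\min(m,1-m)>n^{-0.04}$ and $X<Y$, so that $X\lesssim s^{1/3}\leq n^{-0.16}$. Use the coordinates $x$, $\bar P$ and $\tau_w=m\phi_{1w}/\bar P_w$, $w\in[V]$, in which
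\[m=\sum_w\bar P_w\tau_w,\qquad t_d=m+x_d,\qquad\phi_{1w}=\frac{\bar P_w\tau_w}m,\qquad\phi_{2w}=\frac{\bar P_w(1-\tau_w)}{1-m}.\]
For a word $w$, vary $\tau=\tau_w$ alone. The function $\sum_{\tilde w}\bar P_{\tilde w}v_{\tilde w}\tau_{\tilde w}$ is $O(s)$ on $U$ by \eqref{eq:vphi}, and has slope $\bar P_wv_w$. This gives (1). The Jacobian of the coordinates is proportional to $(m(1-m))^{1-V}\prod_{\tilde w}\bar P_{\tilde w}$. So (2) holds with $a=\beta$ and
\[e^{\psi_0}=(m(1-m))^{1-V\beta}\prod_d(t_d(1-t_d))^{\alpha-1}.\]
Within parameter distance $\eta$ of the point, all of $m$, $1-m$, $t_d$ and $1-t_d$ exceed $n^{-0.04}/2$. With $\mathbf e_w$ the $w$th unit vector,
\begin{equation}\label{eq:phiprime}
\phi_1'=\frac{\bar P_w}m(\mathbf e_w-\phi_1),\qquad\phi_2'=-\frac{\bar P_w}{1-m}(\mathbf e_w-\phi_2).
\end{equation}
Hence $\Delta'=O(n^{0.04})$ and $\Delta''=O(n^{0.08})$. Since $P_d=\bar P+x_d\Delta$, we get $|\ell''|\lesssim n^{1.08}X\lesssim n^{0.92}$. The other parts of (3) follow from the same formulas.

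Suppose that the point is pinned for every $w$. As $m$ is an average of the $\tau_w$, some $\tau_w$ is below $2\eta$. For that word $\phi_{1w}\leq2\eta/m$ and $\phi_{2w}\geq\bar P_w/2$. Hence $Y\gtrsim1$ and $X\lesssim s$. Along the curve of any word $w$, therefore,
\[\ell'=L\sum_{d,\tilde w}E_{d\tilde w}x_d\Delta'_{\tilde w}=nAB'+O(n^{1.04}s^2).\]
The error is again smaller than $1/\eta$, and $B'$ has the sign of $v_w$ by \eqref{eq:vphi} and \eqref{eq:phiprime}. So $Av_w$ has the sign of $\tau_w-1/2$ for every $w$. This gives $|\sum_w\bar P_wv_w(\tau_w-1/2)|\gtrsim1$, whereas that sum is $O(s)$ on $U$.
\end{proof}

\subsection{The rectangle of exact factorizations}

In a factorization of $P$, the two topics are the ends of a segment that contains the rows of $P$ and lies in the simplex; compare \cite{MSS,Jfast}. We use coordinates adapted to this picture. On $\{t_1<t_D\}$ put
\[\hat\Delta=P_D-P_1,\qquad\hat t_d=\frac{t_d-t_1}{t_D-t_1},\qquad\lambda_1=\frac{t_1}{t_D-t_1},\qquad\lambda_2=\frac{1-t_D}{t_D-t_1},\]
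and $\zeta=(P_1,P_D,\hat t_2,\ldots,\hat t_{D-1})$. Then $P_d=P_1+\hat t_d\hat\Delta$ depends only on $\zeta$, and
\[t_d=\frac{\hat t_d+\lambda_1}{1+\lambda_1+\lambda_2},\qquad\phi_2=P_1-\lambda_1\hat\Delta,\qquad\phi_1=P_D+\lambda_2\hat\Delta .\]
The Jacobian of $(\zeta,\lambda)\mapsto\omega$ is proportional to $(1+\lambda_1+\lambda_2)^{V-D-2}$.

Let $\cG$ be the set where $\zeta$ lies in the ball of radius $\varrho$ around $\zeta^*$, for a sufficiently small $\varrho\gtrsim1$. Let $\cG'$ be its image under exchanging the topics. Alternative (i) of Proposition \ref{prop:landscape}, with $s=n^{-0.49}$, implies $\omega\in\cG\cup\cG'$. So Lemmas \ref{lem:transfer}(a), \ref{lem:hardy} and \ref{lem:saddle} give
\begin{equation}\label{eq:localize}
\|f\|^2\leq n^{0.62}\cE(f)+2\int_{\cG\cup\cG'}g^2d\pi .
\end{equation}
Taking $f=1$ shows that $\pi(\cG)\geq1/4$.

\smallskip
{\bf Product structure.} On $\cG$ define
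\[\xi_1=\lambda_1\max_w(\hat\Delta_w/P_{1w}),\qquad\xi_2=\lambda_2\max_w(-\hat\Delta_w/P_{Dw}).\]
For each $\zeta$, the pair $\xi$ ranges over $(0,1)^2$. At $\zeta^*$ we have $\hat\Delta_w/P_{dw}=(u_D-u_1)v_w/(1+u_dv_w)$. So throughout $\cG$ the two maxima are $\asymp1$, and they are attained with a margin $\gtrsim1$ at the words $w_+$ and $w_-$ with the largest and the smallest $v_w$. Consequently the ratios
\[\frac{t_1}{\xi_1},\qquad\frac{\phi_{2w_+}}{1-\xi_1},\qquad\frac{1-t_D}{\xi_2},\qquad\frac{\phi_{1w_-}}{1-\xi_2},\]
and all the remaining coordinates $\omega_j$, are $\asymp1$ and have gradient $O(1)$ in $(\zeta,\xi)$. The density of $\pi$ on $\cG$ is thus
\[e^{\ell(\zeta)}\,e^{\Psi(\zeta,\xi)}\prod_{i=1,2}\xi_i^{\alpha-1}(1-\xi_i)^{\beta-1},\qquad\text{with }\nabla\Psi=O(1).\]
For $\varrho$ small, replacing $\Psi(\zeta,\xi)$ by $\Psi(\zeta^*,\xi)$ changes this by at most a factor $2$. So on $\cG$, the measure $\pi$ is within a constant factor of a product $\pi_1(d\zeta)\,\pi_2(d\xi)$ of probability measures, with $\pi_1\propto e^{\ell}$.

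Along a unit direction in $\zeta$,
\[\ell''=-L\sum_{d,w}r_{dw}(P_{dw}'/P_{dw})^2+L\sum_{d,w}E_{dw}P_{dw}''.\]
The first sum is $\gtrsim1$, because $|\hat\Delta|\gtrsim1$, and the second is $O(\varrho+n^{-1/2})$. Hence $-\ell''\gtrsim n$ for $\varrho$ small. By the Brascamp--Lieb inequality \cite{BL}, a density $e^{\ell}$ on a convex set with $-\nabla^2\ell\geq aI$ has Poincar\'e constant at most $1/a$. Lemma \ref{lem:transfer}(c) bounds both $|\nabla_\zeta g|^2$ and $\xi_i(1-\xi_i)(\partial_{\xi_i}g)^2$ by $N^Qn\sigma^2$. With $\bar g(\xi)=\int g\,d\pi_1$, we obtain
\begin{equation}\label{eq:planar}
\int_\cG(g-\bar g)^2d\pi\lesssim\cE(f),\qquad\int\sum_i\xi_i(1-\xi_i)(\partial_{\xi_i}\bar g)^2\,d\pi_2\lesssim n\,\cE(f).
\end{equation}

\smallskip
{\bf The planar density has no deep wells.} Fix an integer $M_0\lesssim1$, $M_0\geq4$, so large that $|\nabla\Psi|\leq M_0$ and that the square $\cR^\circ=[\frac1{2M_0},1-\frac1{2M_0}]^2$ contains $\xi^*$.

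\begin{lemma}\label{lem:star}
Outside a further event of probability $\delta/2$, the density $p$ of $\pi_2$ satisfies $p(\tilde\xi)\gtrsim p(\xi)$ whenever $\xi\in\cR^\circ$ and $\tilde\xi$ lies on the segment from $\xi$ to $\xi^*$.
\end{lemma}

\begin{proof}
Write $\phi^*(a)=\phi_2^*+a\Delta^*$. At $\zeta=\zeta^*$, make the affine change from $\xi$ to $(a,b)$ defined by $\phi_2=\phi^*(a)$ and $\phi_1=\phi^*(b)$. Then $t_d=(t_d^*-a)/(b-a)$. The unit square becomes a rectangle $\cR$ on which $a<t_1^*<t_D^*<b$ and $b-a\asymp1$, and $\xi^*$ becomes $(0,1)$. We keep the name $\cR^\circ$ for the inner rectangle. Let $f_\alpha$ and $f_\beta$ be the prior densities of $t_d$ and $\phi_k$, extended by zero. Then $p$ is proportional to $(b-a)^{-2}p_\theta\,p_\phi$, where
\[p_\theta(a,b)=\prod_d\frac1{b-a}f_\alpha\Big(\frac{t_d^*-a}{b-a}\Big),\qquad p_\phi(a,b)=(b-a)^Vf_\beta(\phi^*(a))f_\beta(\phi^*(b)).\]
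It suffices to prove the claim for $p_\theta$ and $p_\phi$ separately.

For fixed $a<b$, the functions $p_\theta(a,b)$ and $p_\phi(a,b)/(b-a)$ are probability densities in $\theta^*$ and in $\phi^*$, respectively. For $(a,b)=(0,1)$ they are the actual densities of these variables. A likelihood ratio has expectation at most $1$, and $\cR$ lies in a deterministic box of side $N^Q$. By Markov's inequality we may therefore assume that $\int_\cR p_\theta\lesssim p_\theta(0,1)$ and $\int_\cR p_\phi\lesssim p_\phi(0,1)$. Both logarithms have gradient $O(1)$ on $\cR^\circ$, so
\begin{equation}\label{eq:sup}
\sup_{\cR^\circ}p_\theta\lesssim p_\theta(0,1),\qquad\sup_{\cR^\circ}p_\phi\lesssim p_\phi(0,1).
\end{equation}
We may also assume that $t_D^*\geq q$ and $1-t_1^*\geq q$.

If $\beta\geq1$, then $\log p_\phi$ is concave in $(a,b)$. If $\alpha\geq1$, then $\log p_\theta$ is concave in $(\frac1{b-a},\frac a{b-a})$, and this projective change of variables preserves segments. In either case the minimum over a segment is attained at an endpoint, and the claim follows from \eqref{eq:sup}.

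Let $\alpha<1$. Then
\[\partial_a\log p_\theta=\frac{D(2\alpha-1)}{b-a}+\sum_d\frac{1-\alpha}{t_d^*-a}\geq\frac{\alpha D}{b-a},\]
and the same lower bound holds for $-\partial_b\log p_\theta$. So on the segment, $p_\theta$ is at least $p_\theta(a\wedge0,b\vee1)$, and we must show that this is $\gtrsim p_\theta(a,b)$. This is trivial if neither coordinate is changed, and it is \eqref{eq:sup} if both are. By symmetry, the remaining case is $a>0$, $b>1$. There
\[\frac{p_\theta(a,b)}{p_\theta(0,b)}=\frac{p_\theta(a,1)}{p_\theta(0,1)}\Big(\frac{1-a/b}{1-a}\Big)^{D(1-2\alpha)}\lesssim(1-a)^{-D}\lesssim1,\]
since the derivative bound gives $(1-a)^{-\alpha D}\leq p_\theta(a,1)/p_\theta(0,1)\lesssim1$.

Let $\beta<1$. Since $(b-a)\Delta_w^*\leq\phi_w^*(b)$, we have $\partial_b\log p_\phi\geq\beta V/(b-a)$, and likewise for $-\partial_a\log p_\phi$. So on the segment, $p_\phi$ is at least $p_\phi(a\vee0,b\wedge1)$. As before, up to symmetry only the case $a<0$, $b<1$ remains. There, by Bernoulli's inequality,
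\[\frac{p_\phi(a,b)}{p_\phi(0,b)}=\frac{p_\phi(a,1)}{p_\phi(0,1)}\Big(\frac{1+|a|/b}{1+|a|}\Big)^V\lesssim(1+|a|)^{V/b}\lesssim1,\]
since $b\geq q$ and $(1+|a|)^{\beta V}\leq p_\phi(a,1)/p_\phi(0,1)\lesssim1$.
\end{proof}

We assume the conclusion of this lemma from now on. The first inequality below is of Nash, or super-Poincar\'e, type \cite{DSC,Wang}.

\begin{proposition}\label{prop:ineq}
Put $\Lambda(R)=e^{N^Q}(n/R)^Q$, for a suitable $Q$. For all $f$ and all $R\in[n^{0.63},n]$,
\begin{equation}\label{eq:nash}
\|f\|^2\leq R\,\cE(f)+\Lambda(R)\|f\|_1^2 .
\end{equation}
For all symmetric $f$,
\begin{equation}\label{eq:gap}
\Var_\nu f\lesssim n\,\cE(f).
\end{equation}
\end{proposition}

\begin{proof}
For an integer $M\geq M_0$, divide the unit square into cells of side $1/M$. On an interval $[i/M,j/M]$ with $j-i\leq2$, the weight $\tau^{\alpha-1}(1-\tau)^{\beta-1}$ satisfies the Poincar\'e inequality
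\[\Var G\leq(Q/M)\,\E[\tau(1-\tau)G'(\tau)^2].\]
For an interior interval this is a comparison with the uniform law. For an end interval it follows by scaling from the Jacobi inequality $\Var G\leq(a+1)^{-1}\E[\tau(1-\tau)G'^2]$ for the $\mathrm{Beta}(a,1)$ law. By tensorization and $|\nabla\Psi|\leq M_0$, the corresponding inequality holds for $\pi_2$ on each cell and on each union of two adjacent cells. Let $\bar g_C$ be the $\pi_2$-average of $\bar g$ over the cell $C$. By \eqref{eq:planar},
\begin{equation}\label{eq:cells}
\sum_C\int_C(\bar g-\bar g_C)^2d\pi_2\lesssim\frac nM\cE(f).
\end{equation}
Every cell has mass at least $e^{-N^Q}M^{-Q}$, and $\int|\bar g|d\pi_2\leq Q\|f\|_1$. Hence $\sum_C\pi_2(C)\bar g_C^2\leq e^{N^Q}M^Q\|f\|_1^2$. The same estimates hold on $\cG'$. Taking $M=\lceil N^Qn/R\rceil$ and using \eqref{eq:localize} and \eqref{eq:planar} proves \eqref{eq:nash}.

Now take $M=M_0$, and let $C_*$ be a cell containing $\xi^*$. The mass of a closed cell is $\asymp$ the value of $p$ at any of its points in $\cR^\circ$. Follow the segment from the center of a cell $C$ to $\xi^*$. By Lemma \ref{lem:star}, this gives a chain of $\lesssim1$ adjacent cells from $C$ to $C_*$, all of mass $\gtrsim\pi_2(C)$. The Poincar\'e inequality on adjacent pairs then gives $\pi_2(C)(\bar g_C-\bar g_{C_*})^2\lesssim n\cE(f)$. Sum over the $M_0^2$ cells and use \eqref{eq:planar} and \eqref{eq:cells}. We obtain $\int_\cG(g-\bar g_{C_*})^2d\pi\lesssim n\cE(f)$. For symmetric $f$ the integral over $\cG'$ is the same, and \eqref{eq:localize} applied to $f-\bar g_{C_*}$ proves \eqref{eq:gap}.
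\end{proof}

\subsection{Descent from an arbitrary starting point}

Since $\nu(z)$ can be exponentially small, \eqref{eq:gap} alone would only give a mixing time $\lesssim n^3$. To remove the extra factor we follow the projected chain $\cY$ through the levels of
\[h(\kappa)=\log(Z\nu(\kappa)).\]
We first record the size of these quantities. Clearly $Z\leq1$, and Jensen's inequality under the prior gives
\begin{equation}\label{eq:numin}
Z\nu(z)\geq e^{-N^Qn}\quad\text{for all }z,\qquad\text{so that } h=O(n).
\end{equation}
Bounding relative entropy by the $\chi^2$ divergence gives $\sup\ell\leq\ell_0+O(1)$. Integrating over the ball of radius $n^{-2}$ around $\omega^*$ gives a matching lower bound on $Z$. Thus
\begin{equation}\label{eq:Z}
\log Z=\ell_0+O(\log n).
\end{equation}
Let $f_t^\kappa$ be the density, with respect to $\nu$, of $\cY$ at time $t$ when it starts from $\kappa$. By \eqref{eq:decay} and \eqref{eq:nash},
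\begin{equation}\label{eq:L2}
\|f^\kappa_{t_0+t}\|^2\leq e^{-t/(nR)}\|f^\kappa_{t_0}\|^2+\Lambda(R),\qquad\|f_0^\kappa\|^2=1/\nu(\kappa).
\end{equation}
Put $U_j=\{\kappa:|h(\kappa)-\ell_j|\leq n^{0.36}\}$ for $j=0,1$.

\begin{proposition}\label{prop:descent}
From any starting point, $\cY$ hits $U_0$ within $N^Qn^2$ steps with probability at least $1-\ep/3$.
\end{proposition}

\begin{proof}
{\bf Comparing $h$ with $\ell$.} Let $J(\kappa,\omega)$ be the density of $\mu(d\omega\mid\kappa)$ with respect to $\pi_0$. Bayes' formula reads
\[h(\kappa)=\ell(\omega)+\log\mu(\kappa\mid\omega)-\log J(\kappa,\omega).\]
The function $J$ is a product of ratios of Dirichlet densities, and Stirling's formula gives $J\leq n^{QN}$. Call $(\kappa,\omega)$ \emph{regular} if $\mu(\kappa\mid\omega)\geq n^{-N-4}$ and $J\geq n^{-4}$. For regular pairs, $h(\kappa)=\ell(\omega)+O(\log n)$. The first condition fails with probability at most $n^{-4}$ given $\omega$, and the second with probability at most $n^{-4}$ given $z$. Using $f^2\leq2(f-g)^2+2g^2$ for the first condition, we get
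\begin{equation}\label{eq:irregular}
\E_\mu[f^2;\text{ not regular}]\leq2\cE(f)+3n^{-4}\|f\|^2 .
\end{equation}

{\bf Noncritical levels.} By the \emph{occupation} of a set we mean the sum in Lemma \ref{lem:occupation}, for $\cY$ and with $\lambda=n^{-3}$. The tables outside $U_0\cup U_1$ fall into bands $U_{j,W}$, where $W=2^in^{0.36}\lesssim n$, $i\geq0$. Here $\kappa\in U_{j,W}$ if $\ell_j$ is the nearer of $\ell_0,\ell_1$ to $h(\kappa)$ and $W<|h(\kappa)-\ell_j|\leq2W$.

If $\kappa\in U_{j,W}$ and $(\kappa,\omega)$ is regular, then $\ell(\omega)$ is at distance at least $W/2$ from both $\ell_0$ and $\ell_1$. Take $s=N^{-Q}(W/n)^{3/4}$ with $Q$ large, so that $n^{-0.49}\leq s\leq s_0$. Corollary \ref{cor:levels} shows that $\min P<\rho$ or $S(\omega)>s$. By $f^2\leq2(f-g)^2+2g^2$, Lemma \ref{lem:hardy} and \eqref{eq:irregular},
\[\nu(f^2\one_{U_{j,W}})\lesssim(n/W)^{3/4}\cE(f)+n^{-4}\|f\|^2 .\]
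So Lemma \ref{lem:occupation} applies with $C\lesssim n(n/W)^{3/4}$. Moreover, $\nu(U_{j,W})\leq n^Ne^{4W}\min_{U_{j,W}}\nu$. The occupation of the band is therefore $\lesssim n^{7/4}W^{1/4}$. Summing this geometric series, all bands together have occupation $\lesssim n^2$.

\smallskip
{\bf The rank-one level.} By \eqref{eq:Z} and $\ell_0-\ell_1\gtrsim n$, we have $\nu(U_1)\leq e^{-\sqrt n}$. Let $\kappa\in U_1$ and $t\geq n^2$. Cauchy--Schwarz and \eqref{eq:L2} with $R=n^{0.63}$ give
\[\Pro_\kappa(\cY_t\in U_1)^2\leq\nu(U_1)\|f_t^\kappa\|^2\leq n^Ne^{2n^{0.36}-n^{0.37}}+e^{-\sqrt n}\Lambda(n^{0.63})\leq n^{-6}.\]
By the strong Markov property, the occupation of $U_1$ is at most $n^2+1$ from any starting point.

\smallskip
Thus the complement of $U_0$ has occupation $\lesssim n^2$. If $T$ is the hitting time of $U_0$ and $t\leq n^3/2$, this occupation is at least $t\,\Pro(T>t)/2$. The proposition follows.
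\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

{\bf The upper bound.} The bound on the relaxation time is \eqref{eq:gap}. Let $\kappa\in U_0$. By \eqref{eq:Z}, $\nu(\kappa)\geq e^{-2n^{0.36}}$. So \eqref{eq:L2} gives $\|f_t^\kappa\|^2\leq2\Lambda(n^{0.63})$ at time $t=n^2$. If $\|f^\kappa_t\|^2\leq2\Lambda(R)$ and $R'=\min(2R,n)$, then by \eqref{eq:L2} the bound $2\Lambda(R')$ holds $QnR'$ steps later. Summing these times, we get $\|f_t^\kappa\|^2\leq2e^{N^Q}$ at a time $t\leq Qn^2$.

Now symmetrize the density, which does not increase its norm. By \eqref{eq:decay} and \eqref{eq:gap}, after $N^Qn^2$ further steps the symmetrized law of $\cY$ is within $\ep/3$ of stationarity in total variation. By Proposition \ref{prop:descent}, it is within $2\ep/3$ after $N^Qn^2$ steps from any starting point.

It remains to pass from $\cY$ to $\cZ$. The operator $\T$ is self-adjoint and preserves the functions of $\kappa$, so it preserves their orthogonal complement. On that complement $g=0$, because $z$ and $\omega$ are conditionally independent given $\kappa$. There Lemma \ref{lem:transfer}(a) gives $\|f\|^2\leq\cE(f)$, and hence $\|\T f\|^2\leq(1-1/n)\|f\|^2$. By \eqref{eq:numin}, the component of any initial density in the complement has norm at most $\ep/3$ after $N^Qn^2$ steps. The total variation distance for $\bar\cZ$ is that of the symmetrized law of $\cZ$, so $\taum(\bar\cZ;\ep)\lesssim n^2$.

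\smallskip
{\bf The lower bound.} Consider the symmetric function $f=L^{-2}\big(\sum_w(\kappa_{Dw1}-\kappa_{1w1})\big)^2$. Changing one label changes $f$ by $O(1/n)$, so $\cE(f)\lesssim1/n$. From the beta laws of $t_1$ and $t_D$ given $z$,
\[\E_\mu\big(f-(t_D-t_1)^2\big)^2\lesssim1/n .\]
On $\cG$ we have $(t_D-t_1)^2=(1+\lambda_1+\lambda_2)^{-2}$, which decreases in $\xi_1$ at rate $\gtrsim1$. The heaviest cell of side $1/M_0$ has $\pi_2$-mass $\gtrsim1$. On that cell, the conditional law of $\xi_1$ given $(\zeta,\xi_2)$ is within a constant factor of a restricted beta law, so its variance is $\gtrsim1$. Hence $\Var_\pi((t_D-t_1)^2)\gtrsim1$, and so $\Var_\nu f\gtrsim1$. The relaxation time $\tau_{\rm rel}$ of $\bar\cZ$ is thus at least $n\Var_\nu f/\cE(f)\gtrsim n^2$. Finally, every reversible chain satisfies $\taum(\ep)\geq(\tau_{\rm rel}-1)\log\frac1{2\ep}$; see \cite[Theorem 12.5]{LP}. \hfill$\Box$

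\section{Three or more topics}\label{sec:three}

From rank three on, the set of factorizations of a stochastic matrix can be disconnected even modulo permutations \cite{MSS}. We use the simplest example, a prime in the semigroup of nonnegative matrices in the sense of \cite{RS}. In this section, constants may depend on $K$, $D$, $V$, $\alpha$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Consider the compact set of arrays $y=(y_{dwk})\geq0$ with $\sum_{w,k}y_{dwk}=1$ for each $d$. Say that $y$ \emph{lies over} $r$ if $\sum_ky_{dwk}=r_{dw}$. With dots denoting sums, put
\[H(y)=\sum_{d,w,k}y_{dwk}\log\frac{y_{dwk}\,y_{\cdot\cdot k}}{y_{d\cdot k}\,y_{\cdot wk}}.\]
This function is continuous and nonnegative. It vanishes exactly when each of the $K$ matrices $(y_{dwk})_{d,w}$ has rank at most one. By the formula for Dirichlet moments and Stirling's formula,
\begin{equation}\label{eq:stirling}
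\nu(\kappa)=C\exp\{-LH(\kappa/L)+O(\log n)\},
\end{equation}
uniformly in $\kappa$, where $C$ depends only on the corpus.

Let $G$ be the $K\times K$ block-diagonal matrix with blocks
\[\frac12\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\qquad\text{and}\qquad I_{K-3}.\]
Suppose that $G$ is a sum of $K$ nonnegative matrices of rank at most one. The support of each summand is a product set contained in the support of $G$. So each entry of $I_{K-3}$ needs a summand of its own, and at most three summands remain for the first block. The six positive entries of that block form a hexagon, in which two entries are adjacent if they share a row or a column. A summand covers at most two of them, which must be adjacent. Hence the three summands are either the three rows or the three columns. Up to order, $G$ therefore has exactly two such decompositions.

Extend $G$ to a $D\times V$ stochastic matrix $r^\circ$, by repeating its last row and splitting its last column into equal parts. Since $r^\circ$ has rank $K$, the summands in any decomposition into $K$ matrices of rank at most one have their rows and columns in the row and column spaces of $r^\circ$. So its decompositions correspond to those of $G$. The zeros of $H$ over $r^\circ$ thus form two finite orbits under permutations of the topics.

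Let $O_1$ and $O_2$ be permutation-invariant open neighborhoods of these orbits, at positive distance from each other. By compactness, there are $a>0$ and a neighborhood $\mathcal N$ of $r^\circ$ such that $H(y)\geq2a$ whenever $y\notin O_1\cup O_2$ lies over some $r\in\mathcal N$. Shrink $\mathcal N$ and take $L$ large. Then, whenever $r\in\mathcal N$, each $O_j$ contains a point $\kappa/L$ over $r$ with $H\leq a$. By \eqref{eq:stirling},
\[\nu\big((O_1\cup O_2)^c\big)\leq e^{-aL/2}\min_j\nu(O_j).\]
One of the $O_j$ has mass at most $1/2$, and a step that leaves it ends outside $O_1\cup O_2$. Its bottleneck ratio in $\bar\cZ$ is therefore at most $e^{-aL/2}$. This gives $\taum(\bar\cZ;1/4)\geq\frac14e^{aL/2}$; see \cite[Theorem 7.4]{LP}.

Finally, $r^\circ$ is a product of a $D\times K$ and a $K\times V$ stochastic matrix, and the prior has full support. By the law of large numbers, $\Pro(r\in\mathcal N)$ is bounded away from zero as $L\to\infty$.
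\end{proof}

\section{Discussion and open problems}\label{sec:disc}

We have not tried to optimize the exponent $Q$ in Theorem \ref{thm:main}, and the theorem requires documents so long that every word occurs many times in each of them. Whether the two-topic sampler remains polynomial on corpora of many short documents is open. The proof would need a substitute for Proposition \ref{prop:landscape} in which $r$ is not entrywise close to $P^*$.

The probability $q$ in Theorem \ref{thm:slow} depends on $D$ and $V$. The theorem therefore leaves open whether, for a fixed $K\geq3$, slow corpora become rare as $D$ and $V$ grow.

Finally, we have kept the hyperparameters fixed. When they are proportional to $n$, as in the conjecture on local minima in \cite[Section 5]{J26}, the prior contributes to the free energy at leading order. Our results do not cover that regime.

\end{document}
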